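\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mcan}{\mathcal{M}^{\mathrm{can}}_{1,7}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Surfaces with $p_g=0$, $K^2=7$ and two involutions]{Three connected components of the moduli space of\\ surfaces of general type with $p_g=0$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

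\begin{document}

\begin{abstract}
We complete the classification of minimal complex surfaces of general type with $p_g=0$ and $K^2=7$ that have more than one involution. In the case left open by Y.~Chen, Rito found one surface, and Chen and Shin found a two-dimensional family.

We show that this case consists of exactly three two-dimensional families. The first contains Rito's surface, the second is new, and the third is the Chen--Shin family. Each is a connected component of the moduli space, isomorphic to the complement of eight lines in the plane. Each is also characterized, among all compact complex surfaces, by the homotopy type of its members.
\end{abstract}

\maketitle

\section{Introduction}
Few minimal surfaces $S$ of general type with $p_g(S)=0$ and $K_S^2=7$ are known. The first were found by Inoue \cite{In}, and were described as $\ZZ_2\times\ZZ_2$-covers of the four-nodal cubic surface by Mendes Lopes and Pardini \cite{MP01}. Involutions on such surfaces $S$ were studied by Lee and Shin \cite{LS}, and more recently in \cite{CSZ,CCSZ}. For surfaces with more than one involution, Chen proved the following.

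\begin{thm}[{\cite[Theorems 1.1 and 2.9]{C15}, \cite[Corollary 1.3 and Theorem 3.1]{C16}}]\label{thm:chen}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=7$ having two distinct involutions. They generate a group $G=\{1,g_1,g_2,g_3\}\cong\ZZ_2^2$ which contains every involution of $S$, and $K_S$ is ample. The divisorial fixed part $R_i$ of $g_i$ has $R_i^2=-1$, and up to order $(K_SR_1,K_SR_2,K_SR_3)$ is one of
\[
\mathrm{(a)}\ (7,5,5);\qquad \mathrm{(b)}\ (5,5,3);\qquad \mathrm{(c)}\ (5,3,1).
\]
In case {\rm(c)}, $(R_1R_2,R_1R_3,R_2R_3)=(1,3,1)$, and $S/G$ is a rational surface with $K^2=-1$ and eight nodes. Of these nodes, $4$, $2$ and $2$ come from fixed points of $g_1$, $g_2$ and $g_3$ respectively.
\end{thm}

Let $\Mcan$ be the Gieseker moduli space of canonical models with $\chi=1$ and $K^2=7$. Case (a) consists of the Inoue surfaces, and case (b) of the surfaces of \cite{C13}. They form irreducible connected components of $\Mcan$ of dimensions $4$ and $3$ (see \cite{BC,C15}). In case (c), Rito \cite{Ri} found one surface by computer, and Chen and Shin \cite{CS} constructed a two-dimensional family. Chen and Shin asked whether their family is a connected component of $\Mcan$. They also left open whether it exhausts case (c).

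In this paper we show that the first answer is yes and the second is no, and we classify case (c). Put
\[
U:=\{(e_1,\dots,e_4)\in\CC^4 \mid e_j\ne e_k \text{ for } j\neq k,\ \ (e_1-e_2)^2\neq(e_3-e_4)^2\}/\mathrm{Aff}(\CC).
\]
This is the complement of eight lines in $\PP^2$. In Section \ref{sec:construction} we construct a surface $S_a(e)$ for every $a\in\{1,2,3\}$ and $e\in U$.

\begin{thm}[cf. Propositions \ref{prop:invariants}--\ref{prop:isom} and Section \ref{sec:moduli}]\label{thm:main}
\leavevmode
\begin{enumerate}[\upshape (1)]
\item The surfaces in case {\rm(c)} are exactly the $S_a(e)$, and distinct pairs $(a,e)$ give non-isomorphic surfaces. Each has automorphism group $\ZZ_2^2$ and birational bicanonical morphism.
\item The base of the Kuranishi family of $S_a(e)$ is smooth of dimension $2$.
\item For each $a$, the surfaces $S_a(e)$ form a connected component $\M_a$ of $\Mcan$, and $\M_a\cong U$.
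\end{enumerate}
\end{thm}

The Chen--Shin surfaces form $\M_3$, and Rito's surface lies in $\M_1$ (see the Appendix). We know of no earlier example in $\M_2$.

\begin{cor}
The minimal surfaces of general type with $p_g=0$, $K^2=7$ and at least two involutions form exactly five connected components of $\Mcan$. These are irreducible, of dimensions $4,3,2,2,2$.
\end{cor}

The three components can be recognized by topology alone, with no hypothesis on automorphisms.

\begin{thm}[cf. Section \ref{sec:homotopy}]\label{thm:homotopy}
A compact complex surface is homotopy equivalent to $S_a(e)$ if and only if it is isomorphic to $S_a(e')$ for some $e'\in U$. In particular $\M_1,\M_2,\M_3$ have different homotopy types of surfaces.
\end{thm}

The rational surface with two elliptic fibrations that underlies our construction is the one of \cite{CS}. We give it an explicit normal form and prove that it is the only possible quotient. The three families arise from the three ways of distributing its nodal curves among the branch divisors. The normal form also shows that one curve must be removed from the parameter space of \cite{CS} (see Remark \ref{rem:correction}).

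Theorem \ref{thm:homotopy} is modelled on the work of Bauer and Catanese on Inoue surfaces \cite{BC}. Its proof uses the eight-nodal Enriques surfaces of \cite{MP02}, and the description of such surfaces $S$ as double covers branched on a curve with a $(3,3)$-point, as in \cite{Ri}. Rito's surfaces with $p_g=q=2$ and $K^2=7$ were studied from the point of view of moduli by Penegini and Pignatelli \cite{PP}.

We do not settle the following more general problem.

\begin{que}
Let $S$ be minimal of general type with $p_g=0$ and $K^2=7$. If $S$ has an involution whose quotient is birational to an Enriques surface, must $S$ have a second involution?
\end{que}

\medskip
\paragraph{Notation and conventions}
The ground field is $\CC$. Linear equivalence is written $\equiv$ and numerical equivalence $\sim$. The two agree on a smooth rational surface. A nodal curve is a smooth rational curve of self-intersection $-2$. A divisor and its total transform under a blowup are denoted by the same letter. References to \cite{CS} follow the arXiv version.

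\section{Configuration of points on a quartic del Pezzo surface}\label{sec:points}
Let $e_1,\dots,e_4\in\CC$ be distinct. Let $x$ be an affine coordinate on $\PP^1$, and put $x_k:=x-e_k$ and $q_{jk}:=x_jx_k$. The equation
\[
T=T(e):\qquad Z^2=q_{12}X^2+q_{34}Y^2
\]
defines a double cover of $\PP^1_x\times\PP^1_{(X:Y)}$ branched on a smooth curve of bidegree $(2,2)$. So $T$ is a del Pezzo surface of degree $4$, and $H^0(-K_T)$ has the basis $Z,X,xX,Y,xY$. Near $x=\infty$ we use $t=1/x$ and $z=tZ$, so that
\begin{equation}\label{eq:infty}
z^2=(1-e_1t)(1-e_2t)X^2+(1-e_3t)(1-e_4t)Y^2 .
\end{equation}
The sign changes of $X,Y,Z$ form a group of four automorphisms of $T$.

The projection $f$ to the $x$-line is a conic bundle, with fibre class $F$. Its singular fibres lie over the $e_k$. Their nodes $n_1,n_2$ lie on $Y=Z=0$, and $n_3,n_4$ lie on $X=Z=0$. Let $\wh T=\wh T(e)$ be the blowup of $n_1,\dots,n_4$, with exceptional curves $E_k$. Its singular fibres are
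\begin{equation}\label{eq:fibres}
N_k+2E_k,\qquad N_k=C_k+C_k'\qquad (k=1,\dots,4),
\end{equation}
where $C_k,C_k'$ are disjoint nodal curves. On any ruled surface with such fibres we put $M_{jk}:=F-E_j-E_k$, so that $2M_{jk}\equiv N_j+N_k$. The strict transforms $\Gamma_0,\Gamma_1,\Gamma_2$ of $Z=0$, $X=0$, $Y=0$ are irreducible, and
\[
\Gamma_0\equiv -K_{\wh T},\qquad \Gamma_1\equiv\Gamma_0-M_{12},\qquad \Gamma_2\equiv\Gamma_0-M_{34}.
\]

\begin{lem}\label{lem:pencil}
The system $|-2K_{\wh T}|$ is a base point free pencil, given by $h=q_{12}X^2/Z^2$, and $h^0(-K_{\wh T})=1$. Three of its members are
\[
2\Gamma_0,\qquad 2\Gamma_1+N_1+N_2,\qquad 2\Gamma_2+N_3+N_4 .
\]
Every other member is a smooth elliptic curve with function field $\CC(x,\sqrt{q_{12}},\sqrt{q_{34}})$. It meets the fibre $x=\infty$ transversely, in one orbit of the sign changes.
\end{lem}
\begin{proof}
The three divisors have no common component and have square $0$, so $h$ is a morphism. Another fibre of $h$ contains no nodal curve of \eqref{eq:fibres}. It contains no other component of a fibre of $f$, since $-K$ is positive on these. On it $(X/Z)^2=h/q_{12}$ and $(Y/Z)^2=(1-h)/q_{34}$. So it is irreducible with the stated function field, which has genus one. Its arithmetic genus is one, so it is smooth. Restriction to this curve gives $h^0(-2K)=2$, and hence $h^0(-K)=1$.
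\end{proof}

\begin{lem}\label{lem:normalform}
Let $f\colon W_0\to\PP^1$ be a ruled surface whose only singular fibres are four fibres \eqref{eq:fibres}, over $x=e_k$. Suppose that $|-2K_{W_0}|$ contains a smooth irreducible curve $B$. Then the $e_k$ can be numbered so that $q_{12}$ and $q_{34}$ are squares in $\CC(B)$. For any such numbering, $W_0\cong\wh T(e)$ over $\PP^1$.
\end{lem}
\begin{proof}
Write $K=K_{W_0}$, so $K^2=0$. The curve $B$ is elliptic, is disjoint from the $N_k$, and has $FB=4$. All ramification indices of $f|_B$ over the $e_k$ are even. By Hurwitz's formula they equal $2$, and there is no other ramification. So $B$ is an unramified cover of the orbifold $\PP^1(2,2,2,2)$.

The torsion-free subgroups of the orbifold group $\ZZ^2\rtimes\{\pm1\}$ lie in $\ZZ^2$. Hence $B$ is an \'etale double cover of the curve $y^2=q_{12}q_{34}$. The three such covers are obtained by adjoining some $\sqrt{q_{jk}}$, which gives the numbering. The divisor of $\sqrt{x_1/x_2}$ on $B$ is $(E_1-E_2)|_B$, so $M_{12}$ is trivial on $B$. Likewise $M_{34}$ is trivial on $B$.

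By Riemann--Roch there is $\Gamma_0\in|-K|$. It does not contain $B$, since $F\Gamma_0=2$, so it is disjoint from $B$. Thus $|-2K|$ is a base point free pencil. We have $h^0(M_{12})=h^2(M_{12})=\chi(M_{12})=0$, hence $H^1(K-M_{12})=0$. The sequence
\[
0\to\O(K-M_{12})\to\O(-K-M_{12})\to\O_B\to0
\]
then yields $\Gamma_1\in|-K-M_{12}|$ disjoint from $B$. In the same way we get $\Gamma_2\in|-K-M_{34}|$. The members $2\Gamma_0$, $2\Gamma_1+N_1+N_2$, $2\Gamma_2+N_3+N_4$ of the pencil are distinct, by the parity of the coefficients of $C_1$ and $C_3$. So they are pairwise disjoint.

Choose sections $X,Y,Z$ with divisors $\Gamma_1+E_3+E_4$, $\Gamma_2+E_1+E_2$, $\Gamma_0+\sum E_k$. After rescaling, the linear relation among the three members reads $Z^2=q_{12}X^2+q_{34}Y^2$. No $E_k$ is a component of a $\Gamma_i$, because $BE_k=2$. Moreover $\Gamma_1E_j=0$ for $j=1,2$ and $\Gamma_2E_k=0$ for $k=3,4$. Hence $X$ and $Y$ have no common zero, and we obtain a morphism $W_0\to T(e)$. It is an isomorphism on a general fibre and contracts $E_k$ to $n_k$. Since $K_T^2-K^2=4$, it is the blowup of the $n_k$.
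\end{proof}

\begin{lem}\label{lem:singular}
Let $p=(X_0:Y_0:z_0)$ be a point of $T$ over $x=\infty$ with $X_0Y_0z_0\ne0$.
\begin{enumerate}[\upshape (i)]
\item No member of $|-K_T|$ through $n_1,n_2$, or through $n_3,n_4$, is singular at $p$.
\item Let $\{j,j'\}=\{1,2\}$ and $\{k,k'\}=\{3,4\}$. There is a member of $|-K_T|$ through $n_j,n_k$ and singular at $p$ if and only if
\[
(e_j-e_{j'})X_0^2+(e_k-e_{k'})Y_0^2=0 .
\]
This member is then reduced and irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:infty}, the curve $\alpha z+(\beta+\beta't)X+(\gamma+\gamma't)Y=0$ is singular at $p$ if and only if, for some $\mu\in\CC$,
\[
(\alpha,\beta,\gamma,\ \beta'X_0+\gamma'Y_0)=\mu\Bigl(z_0,-X_0,-Y_0,\ \tfrac{e_1+e_2}{2}X_0^2+\tfrac{e_3+e_4}{2}Y_0^2\Bigr).
\]
It contains $n_j$ if and only if $\beta'=-e_j\beta$, and it contains $n_k$ if and only if $\gamma'=-e_k\gamma$. If it contains $n_1$ and $n_2$, then $\beta=\beta'=0$, so $\mu=0$ and all coefficients vanish. The same holds for $n_3,n_4$, which proves (i). Substitution gives the condition in (ii), and the curve is $z_0Z=X_0x_jX+Y_0x_kY$.

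For irreducibility we may take $(j,k)=(2,4)$, $X_0^2=e_4-e_3$ and $Y_0^2=e_1-e_2$. The curve is isomorphic to
\[
z_0^2(q_{12}X^2+q_{34}Y^2)-(X_0x_2X+Y_0x_4Y)^2=0
\]
in $\PP^1\times\PP^1$. This quadratic form in $X,Y$ has discriminant $4X_0^2Y_0^2z_0^2(e_1-e_3)x_2x_4$, which is not a square and has simple zeros. The form does not vanish identically at $x=\infty$. So the curve is reduced and irreducible.
\end{proof}

\section{Rational surfaces with eight nodal curves and two elliptic fibrations}\label{sec:rational}
We call a ruled surface $f\colon W\to\PP^1$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[\upshape (I)]
\item Its singular fibres are four fibres \eqref{eq:fibres} and one fibre $E+B_3$ made of two $(-1)$-curves. We place the latter at $x=\infty$.
\item There are smooth irreducible curves $B_1\equiv-2K_W+E$ and $B_2\equiv-2K_W+B_3$.
\end{enumerate}
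The definition is symmetric under $(B_1,E)\leftrightarrow(B_2,B_3)$. We have $K_W^2=-1$, $B_i^2=-1$ and $(B_1B_2,B_1B_3,B_2B_3)=(1,3,1)$. The $B_i$ are disjoint from the $N_k$.

Contracting $E$ maps $B_1$ to a smooth member of $|-2K|$, and contracting $B_3$ does the same for $B_2$. By Lemmas \ref{lem:pencil} and \ref{lem:normalform}, each of $B_1,B_2$ determines a partition of $\{1,2,3,4\}$ into two pairs. We call the numbering \emph{normal} if these partitions are $12|34$ for $B_1$ and $13|24$ for $B_2$.

For $e_1-e_2\neq e_3-e_4$, let $W(e)$ be the blowup of $\wh T(e)$ at a point $p$ over $x=\infty$ with
\begin{equation}\label{eq:p}
(X_0^2:Y_0^2:z_0^2)=(e_4-e_3\ :\ e_1-e_2\ :\ e_1-e_2-e_3+e_4).
\end{equation}
The four choices of $p$ differ by sign changes. Let $E$ be the exceptional curve and $B_3$ the strict transform of the fibre.

\begin{prop}\label{prop:admissible}
The surface $W(e)$ is admissible and normally numbered. Every admissible surface $W$ has a normal numbering, unique up to the Klein subgroup of $\mathfrak S_4$. For each normal numbering, $W\cong W(e)$ over $\PP^1$.
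\end{prop}
\begin{proof}
Let $W$ be admissible. By Lemma \ref{lem:normalform}, it is the blowup of $\wh T(e)$ at a point $p$ on a smooth fibre of $h$. Thus $X_0Y_0z_0\neq0$. Let $ij|kl$ be the partition of $B_2$. Lemma \ref{lem:normalform}, applied to the contraction of $B_3$, shows that
\[
-K_W+B_3-M_{ij}\equiv-K_T-E_k-E_l-2E
\]
is effective. By Lemma \ref{lem:singular}(i) the two partitions differ, so a normal numbering exists. The permutations that preserve both partitions form the Klein group. Lemma \ref{lem:singular}(ii) now gives \eqref{eq:p}.

Conversely, let $W=W(e)$, and let $B_1$ be the strict transform of the fibre of $h$ through $p$. Lemma \ref{lem:singular}(ii) gives two irreducible anticanonical curves on $T$ singular at $p$, one through $n_2,n_4$ and one through $n_1,n_3$. They have arithmetic genus one, so each has a double point at $p$ and is smooth elsewhere. Their strict transforms are therefore nodal curves
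\[
\Lambda_1\equiv-K_W+B_3-M_{13},\qquad \Lambda_2\equiv-K_W+B_3-M_{24},
\]
and these are disjoint from $B_3$.

Let $W_2$ be the contraction of $B_3$ to a point $q$. The divisors $2\Lambda_1+N_1+N_3$ and $2\Lambda_2+N_2+N_4$ span a base point free pencil in $|-2K_{W_2}|$. They are connected and have reduced components, so the general member is smooth and irreducible. Hence Lemmas \ref{lem:normalform} and \ref{lem:pencil} apply to $W_2$, with the partition $13|24$. Apart from these two members, the only singular member is a double curve $2\Lambda_0$.

If $q\in\Lambda_0$, then $-K_W$ is effective. This is impossible, since $h^0(-K_{\wh T})=1$ and $p\notin\Gamma_0$. So the member through $q$ is smooth and irreducible, and its strict transform is $B_2$.
\end{proof}

On $W$ we thus have
\begin{equation}\label{eq:halffibres}
\Gamma_0\equiv-K_W+E,\quad \Lambda_0\equiv-K_W+B_3,\quad h^0(\Lambda_0)=1,\quad \Gamma_0\cap B_1=\Lambda_0\cap B_3=\emptyset .
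\end{equation}
The curve $B_1$ meets the fibre $E+B_3$ transversely, at $p_0:=B_1\cap E$ and at three points $p_1,p_2,p_3$ of $B_3$. The symmetric statement holds for $B_2$.

\begin{lem}\label{lem:snc}
On $W(e)$, the divisor $B_1+B_2+B_3$ has simple normal crossings if and only if $e\in U$.
\end{lem}
\begin{proof}
The pairwise intersections are transverse. So we must decide when the point $r=B_1\cap B_2$ is one of $p_1,p_2,p_3$. We have $B_2\equiv B_1+F-2E$ and $B_1|_{B_1}\equiv-p_0$. Hence $r+3p_0$ is the divisor of the section of $F|_{B_1}$, unique up to a scalar, that vanishes to order at least three at $p_0$.

The sections $1,\ t,\ t\sqrt{q_{12}},\ t\sqrt{q_{34}}$ form a basis of $H^0(F|_{B_1})$. Normalize the last two to have the value $1$ at $p_0$. Their coefficients of $t^2$ at $p_0$ are $-(e_1-e_2)^2/8$ and $-(e_3-e_4)^2/8$. So the required section is
\[
(e_1-e_2)^2(t\sqrt{q_{34}}-1)-(e_3-e_4)^2(t\sqrt{q_{12}}-1)+\mathrm{const}\cdot t .
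\]
Its values at the three other points over $t=0$ are $-2(e_1-e_2)^2$, $2(e_3-e_4)^2$ and the sum of these two numbers.
\end{proof}

\begin{rem}\label{rem:correction}
If $e_1+e_3=e_2+e_4$, then $W(e)$ is admissible, but $B_1,B_2,B_3$ have a common point and the bidouble cover is singular. Conditions (I)--(IV) of \cite[Section 2]{CS} do not exclude this curve of parameters (see the Appendix), so it must be excluded in \cite[Lemma 3.6]{CS}. This does not affect the existence of the two-dimensional family. By the Chen--Shin surfaces we mean those with parameters off this curve.
\end{rem}

\section{Construction and classification of the surfaces of general type}\label{sec:construction}
Let $e\in U$ and $W=W(e)$. Let $a\in\{1,2,3\}$ and write $\{a,c,d\}=\{1,2,3\}$. We define
\begin{equation}\label{eq:Delta}
\Delta_1:=B_1+N_c+N_d,\qquad \Delta_2:=B_2+N_a,\qquad \Delta_3:=B_3+N_4 .
\end{equation}
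With indices modulo $3$, we have $\Delta_{i+1}+\Delta_{i+2}\equiv2\L_i$, where
\begin{equation}\label{eq:L}
\begin{aligned}
K_W+\L_1&\equiv B_3+M_{a4}\equiv 2F-E-E_a-E_4,\\
K_W+\L_2&\equiv 2F-E_c-E_d-E_4,\\
K_W+\L_3&\equiv -K_W+2F-E_a-E_c-E_d .
\end{aligned}
\end{equation}
By Lemma \ref{lem:snc}, $\Delta=\sum\Delta_i$ has simple normal crossings. So these data define a smooth bidouble cover $\bar\pi\colon V\to W$ (see \cite{Ca,Pa}). The eight nodal curves have sixteen disjoint $(-1)$-curves above them. Contracting these gives $\epsilon\colon V\to S_a(e)$.

The next proof follows that of \cite[Theorem 4.1]{CS}, which treats $a=3$.

\begin{prop}\label{prop:invariants}
The surface $S=S_a(e)$ has ample canonical class, $p_g=0$ and $K^2=7$, and it is in case {\rm(c)}.
\end{prop}
\begin{proof}
We have $\epsilon^*(2K_S)\equiv\bar\pi^*D$, where $D:=2K_W+B_1+B_2+B_3\equiv B_2+F$. Here $D^2=7$ and $DB_2=3$. Any other irreducible curve $C$ has $DC\ge0$. Equality holds only if $C$ lies in a fibre of $f$ and misses $B_2$, that is, only if $C\le\sum N_k$. So $K_S$ is ample, $K_S^2=7$, and $(K_SR_i)_i=(DB_i)_i=(5,3,1)$.

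Next, $p_g(S)=\sum h^0(K_W+\L_i)$. For $i=1,2$, a section would be a binary quadratic form with three distinct zeros. The system $|K_W+\L_3|$ has $N_a+N_c+N_d$ in its fixed part, and the residual class is $(-K_T-F)-E_4-E$. The only member of the pencil $|-K_T-F|$ through $n_4$ is $X=0$, which misses $p$. Hence $p_g(S)=0$.
\end{proof}

\begin{prop}\label{prop:classification}
Every surface $S$ in case {\rm(c)} is isomorphic to some $S_a(e)$.
\end{prop}
\begin{proof}
Let $W$ be the minimal resolution of $S/G$ and write $K=K_W$. We use the standard description in \cite[Section 2 and Lemma 2.4]{C15}. A blowup of $S$ is a bidouble cover of $W$ with branch divisors $\Delta_i$. Each $\Delta_i$ is the disjoint union of the smooth image $B_i$ of $R_i$ and of $4$, $2$, $2$ nodal curves respectively. The divisor $\sum\Delta_i$ has normal crossings, the sums $\Delta_i+\Delta_j$ are divisible by $2$, and $B_iB_j=R_iR_j$. The divisor $D=2K+\sum B_i$ satisfies $DB_i=K_SR_i$, and it is positive on every irreducible curve other than the eight nodal curves.

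It follows that $(KB_1,KB_2,KB_3)=(1,1,-1)$. The matrix $(B_iB_j)$ has determinant $16$, so the $B_i$ and the nodal curves form a basis of $\mathrm{Pic}(W)_{\mathbb Q}$. Comparing intersection numbers gives
\[
B_2\equiv-2K+B_3,\qquad D\equiv B_1+2B_3 .
\]

\emph{Step 1: $B_2$ and $B_3$ are irreducible.} Since $DB_3=1$, the curve $B_3$ is irreducible, and so it is a $(-1)$-curve. For a component $C$ of $B_2$, the number $(B_1+B_3)C=(\Delta_1+\Delta_3)C$ is even. It is positive because $DC>0$. As $(B_1+B_3)B_2=2$, there is only one component.

\emph{Step 2: the ruling.} Put $F:=2K+B_1+B_3$. Then $F^2=FB_3=0$ and $KF=-2$. Let $W_2$ be the contraction of $B_3$, with canonical class $K_2$. The image of $B_2$ is an irreducible member of $|-2K_2|$ of square $0$, so $-K_2$ is nef. The classes $K_2$ and $F$ span the orthogonal complement of the nodal curves.

Suppose that $FC<0$ for an irreducible curve $C\subset W_2$. The projection $C^*$ of $C$ to this complement is effective, and
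\[
C^2\le (C^*)^2=(-K_2C)(FC).
\]
If $K_2C=0$, then $C^*$ is a negative multiple of $-K_2$, which is absurd. So $K_2C<0$, and $C$ is a $(-1)$-curve. The inequality then forces $FC=-1$ and $C=C^*$. Since $B_1\equiv F-2K_2-3B_3$, the total transform of $C$ has $(\Delta_1+\Delta_3)C=1$. This contradicts divisibility by $2$.

Hence $F$ is nef, and $|F|$ is a ruling. The eight nodal curves lie in fibres, and $W_2$ has Picard number $10$. So each singular fibre on $W_2$ has exactly one component besides them. Thus there are four singular fibres, all of the form \eqref{eq:fibres} (compare \cite[Theorem 3.3]{DMP}).

The image of $B_3$ is not on a nodal curve. If it were on $E_k$, the strict transform of $E_k$ would have intersection number $-1$ with $B_1$. It would then be a component of $B_1$ meeting a nodal curve, which is impossible. So $W$ satisfies (I), with $E\equiv F-B_3$ and $B_1\equiv-2K+E$.

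\emph{Step 3: $B_1$ is irreducible.} Let $C$ be the component of $B_1$ that meets $B_2$. The number $B_3C=2KC+1$ is odd. If it equals $1$, then $KC=0$, so $C^2$ is even and $FC=C^2+1$ is odd. But $FC=2E_1C$ is even. So $B_3C=3$.

Any other component $C'$ is orthogonal to $B_2$, $B_3$ and the nodal curves. Hence $C'\sim\lambda(B_2+B_3)$ with $\lambda>0$. Then $0=C'^2=B_1C'=4\lambda$, a contradiction. Therefore $W$ is admissible.

\emph{Step 4: the branch data.} The numbers $E_k\Delta_i$ all have the same parity, and the numbers $E_kB_i$ are even. So $C_k$ and $C_k'$ belong to the same $\Delta_i$. The Klein group acts simply transitively on $\{1,2,3,4\}$, so there is a unique normal numbering with $N_4\le\Delta_3$. For this numbering the $\Delta_i$ are as in \eqref{eq:Delta}. Proposition \ref{prop:admissible} and Lemma \ref{lem:snc} give $W\cong W(e)$ with $e\in U$. The $\Delta_i$ determine the cover, since $\mathrm{Pic}(W)$ is torsion-free.
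\end{proof}

\begin{prop}\label{prop:isom}
If $S_a(e)\cong S_{a'}(e')$, then $a=a'$ and $e=e'$ in $U$. Moreover $\Aut(S_a(e))=G$, and the bicanonical morphism of $S_a(e)$ is birational.
\end{prop}
\begin{proof}
By Theorem \ref{thm:chen}, an isomorphism respects each $g_i$. It therefore induces an isomorphism $W(e)\to W(e')$ preserving the $B_i$, the $\Delta_i$ and the ruling $F\equiv 2K_W+B_1+B_3$. This preserves the numbering singled out in Step 4 and the fibre at $\infty$. The first claim follows.

An automorphism induces the identity on the $x$-line. It preserves each of the three singular members in Lemma \ref{lem:pencil}, so it preserves $h$. Thus it acts on $T$ by a sign change. It fixes $p$, so it acts trivially on $T$ and belongs to $G$.

The bicanonical morphism has degree at most $2$ by \cite{MP01}. If the degree were $2$, its involution would have $K_SR=7$ (see \cite[Corollary 2.3]{C15}). No element of $G$ has this property.
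\end{proof}

This proves Theorem \ref{thm:main}(1).

\section{Deformations and the moduli space}\label{sec:moduli}
\begin{prop}\label{prop:h1}
For every $S=S_a(e)$ we have $h^1(S,\Theta_S)\le2$.
\end{prop}
\begin{proof}
Since $h^0(\Theta_S)=0$ and $\chi(\Theta_S)=2K_S^2-10\chi(\O_S)=4$, it suffices to show that $h^2(\Theta_S)\le6$. Write $K=K_W$. The dimension of $H^0(\Omega^1\otimes\Omega^2)$ is unchanged by blowing up. So Serre duality and the decomposition for bidouble covers (\cite[Theorem 2.16]{Ca}, \cite[Section 4]{Pa}) give
\[
h^2(\Theta_S)=m_0+m_1+m_2+m_3,
\]
where
\[
m_0=h^0\bigl(\Omega_W^1(\log\Delta)(K)\bigr),\qquad m_i=h^0\bigl(\Omega^1_W(\log\Delta_i)(K+\L_i)\bigr)\quad(i=1,2,3).
\]
We show that $m_i\le i$ for $i=0,1,2,3$.

Let $\Xi=\Xi_h+\Xi_v\le\Delta$, where $\Xi_h\le B_1+B_2$, and $\Xi_v$ is a sum of some $N_k$ and possibly $B_3$. Saturating $f^*\Omega^1_{\PP^1}$ gives
\begin{equation}\label{eq:sat}
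0\to\O(\mathcal A)\to\Omega^1_W(\log\Xi)\to\mathcal I\otimes\O(\mathcal Q)\to0 .
\end{equation}
Here $\mathcal I$ is an ideal of finite colength, and
\[
\mathcal A=-2F+\textstyle\sum E_k+\Xi_v,\qquad \mathcal Q=K+2F-\sum E_k+\Xi_h .
\]
Also, $h^0(\Lambda_0+E_k)\le2$ by \eqref{eq:halffibres} and $(\Lambda_0+E_k)E_k=0$.

\emph{The number $m_3$.} For $\Xi=\Delta_3$, formula \eqref{eq:L} gives
\[
\mathcal A+K+\L_3\equiv\Lambda_0+E_4+N_4,\qquad \mathcal Q+K+\L_3\equiv4F-E_4-2(E_1+E_2+E_3).
\]
The first system has $N_4$ in its fixed part, so it has $h^0\le2$. The second has $h^0=1$. Thus $m_3\le3$.

\emph{The number $m_2$.} For $\Xi=\Delta_2$ we get
\[
\mathcal A+K+\L_2\equiv E_a+N_a,\qquad \mathcal Q+K+\L_2\equiv\Lambda_0+E_a+\textstyle\sum N_k .
\]
The first class has $h^0=1$. The second has $\sum N_k$ in its fixed part, so it has $h^0\le 2$. The ideal $\mathcal I$ vanishes at the point $E\cap B_3$, which is a critical point of $f$ not on $\Delta_2$. The divisor $\Lambda_0+E_a+\sum N_k$ misses this point. Thus $m_2\le1+1$.

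\emph{The number $m_1$.} Put $M=M_{a4}$. Consider
\begin{equation}\label{eq:m1}
0\to\Omega^1_W(\log(\Delta_1+B_3))(M)\to\Omega^1_W(\log\Delta_1)(B_3+M)\to\Omega^1_{B_3}(B_1+B_3+M)\to0 .
\end{equation}
The last sheaf has degree $0$. For $\Xi=N_c+N_d+B_3$, the class $\mathcal A+M\equiv2F-E_c-E_d-E$ is not effective, and $(\mathcal Q+M)F<0$. So the residue along $B_1$ embeds the sections of the first sheaf in $H^0(B_1,M)$. The $2$-torsion class $M|_{B_1}$ is trivial exactly when $x_a/x_4$ is a square in $\CC(B_1)$, that is, when $a=3$. Hence $m_1\le1$ for $a\ne3$.

Let $a=3$. It suffices to show that every section $\omega$ of the middle sheaf in \eqref{eq:m1} maps to zero. Suppose not. Take the rational section $\sigma$ of $\O(M)$ with divisor $f^*(e_3)-E_3-E_4$, and write $\omega=\omega'\sigma$. Then $\theta:=(t\omega')|_{B_3}$ is a nonzero form with at most simple poles at $p_1,p_2,p_3$, and with a zero at $E\cap B_3$. For degree reasons its residues $r_1,r_2,r_3$ are all nonzero. They satisfy $r_1+r_2+r_3=0$.

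The section $\sigma'=\sigma Z/(x_3Y)$ has divisor $\Gamma_0-\Gamma_2$, so it trivializes $M$ on $B_1$. Therefore $\phi:=\mathrm{Res}_{B_1}(\omega/\sigma')$ is a function on $B_1$ with at most simple poles at the $p_i$ and no other poles. We have $(t\phi)(p_i)=r_i\cdot(Y/z)(p_i)$. The form $XYz^{-2}dt$ is a constant multiple of $dx/\sqrt{q_{12}q_{34}}$, so it is regular on $B_1$.

Apply the residue theorem to its product with $\phi$. Since $(Y/z)^2$ takes the same value at the three points, we get $\sum r_i\,(X/z)(p_i)=0$. The values of $X/z$ at these points are $X_0/z_0$ once and $-X_0/z_0$ twice. Together with $\sum r_i=0$, this forces one $r_i$ to vanish, a contradiction. Thus $m_1\le1$.

\emph{The number $m_0$.} Let $\omega\in H^0(\Omega^1_W(\log\Delta)(K))$. It has no pole along $B_3$, because $KB_3=-1$. By \eqref{eq:halffibres}, $K|_{B_1}\equiv p_0$, so the residue along $B_1$ vanishes at $B_1\cap E$. By symmetry, the residue along $B_2$ vanishes at $B_2\cap B_3$.

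Divide $\omega$ by a rational section of $\O(K)$ with divisor $E-\Gamma_0$. The resulting form has constant residue $\gamma$ along $B_1$. Its restriction $\theta$ to $B_3$ has at most simple poles at $p_1,p_2,p_3$, each with residue $\gamma$, and at most a simple pole at $E\cap B_3$. It has no other pole, and it vanishes on $\Gamma_0\cap B_3$.

Parametrize the conic $B_3$ by $w$, with $E\cap B_3$ at $w=\infty$. Then $X$ and $z$ are coprime polynomials in $w$ of degree exactly $2$, each with distinct roots. The points $p_i$ are the roots of the cubic $P=z_0^2X^2-X_0^2z^2$, so $\theta=\gamma\,dP/P$. If $\gamma\neq0$, then $z$ divides $dP/dw$. Hence $z$ divides $dX/dw$, which has degree $1$. So $\gamma=0$.

The symmetric argument, restricting to $E$, shows that the residue along $B_2$ vanishes. Now $\omega$ is a section of $\Omega^1_W(\log\sum N_k)(K)$. Both $\mathcal A+K$ and $\mathcal Q+K$ have negative degree on $F$ for $\Xi=\sum N_k$. Thus $\omega=0$.
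\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
The construction of $S_a(e)$ can be carried out in families, locally in the \'etale topology of $U$. It gives a morphism $U\to\Mcan$, which is injective by Proposition \ref{prop:isom}. So a neighbourhood of $e$ maps injectively to the base of the Kuranishi family. By Proposition \ref{prop:h1}, this base is smooth of dimension $2$, and the map is a local isomorphism. Nearby fibres are pairwise non-isomorphic, so $\Aut(S_a(e))$ acts trivially on the base. Hence $U\to\Mcan$ is an open immersion. Let $\M_a$ be its image.

The locus of case (c) is closed. Indeed, in a one-parameter family of canonical models, a faithful action of $G$ on the general fibre extends faithfully to the special fibre after a finite base change. By Theorem \ref{thm:chen} the special fibre is then smooth, and the numbers $K_SR_i$ are constant in the family. By Propositions \ref{prop:classification} and \ref{prop:isom}, this closed locus is the disjoint union of the open sets $\M_1,\M_2,\M_3$. So each of them is a connected component.
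\end{proof}

\section{The homotopy type}\label{sec:homotopy}
Let $H\cong\ZZ_2^3$ be generated by involutions $s_1,\dots,s_4$ with $s_1s_2s_3s_4=1$, and put $\rho:=s_1s_2$. A \emph{reflection} of an elliptic curve is a map $y\mapsto y_0-y$. We say that a diagonal action of $H$ on a product $A=A_1\times A_2$ of elliptic curves has \emph{type $a$} if:
\begin{itemize}
\item $H$ acts faithfully on $A_1$, and each $s_k$ acts on it by a reflection;
\item on $A_2$, the elements $s_c,s_d$ are reflections and $s_a,s_4$ are nonzero translations;
\item $s_as_4$ acts trivially on $A_2$ if and only if $a=2$.
\end{itemize}
On $A_1$, the element $\rho$ is always a nonzero translation. On $A_2$ it is a reflection if $a\ne3$, and a nonzero translation if $a=3$. The action on $A_2$ is faithful if and only if $a\neq2$. So $A$, $H$ and $\rho$ determine $a$.

Only $s_c$ and $s_d$ have fixed points on $A$. The quotient $\bar A:=A/H$ is an Enriques surface with eight nodes and Picard number $2$ (cf. \cite{MP02}). We consider the following situation.

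\smallskip
\noindent$(*)$\ \ \emph{$S$ is a smooth projective surface with $p_g=q=0$ and $K^2=7$, $\wt S\to S$ is a connected \'etale $H$-cover, and $\alpha\colon\wt S\to A$ is an $H$-equivariant morphism of degree $2$, for an action of type $a$.}
\smallskip

Let $\wt B\subset A$ be the branch curve of $\alpha$. We say that $\wt B$ is \emph{split} if it has four irreducible components, permuted transitively by $H$ with stabilizer $\langle\rho\rangle$.

\begin{lem}\label{lem:cover}
The surface $S=S_a(e)$ satisfies $(*)$, and $\wt B$ is split. The involution of $\alpha$ induces $g_1$.
\end{lem}
\begin{proof}
Let $A_1$ be the elliptic curve whose function field is generated over $\CC(x)$ by all $\sqrt{x_j/x_k}$. Let $s_k$ change the sign of $\sqrt{x_k}$. The fibration $S\to\PP^1$ induced by $f$ has connected fibres, and its fibres over the $e_k$ are double. So the normalization $\wt S$ of $S\times_{\PP^1}A_1$ is a connected \'etale $H$-cover.

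Write the contraction of $B_3$ in the normal form $Z'^2=q_{13}X'^2+q_{24}Y'^2$. Put $h'=q_{13}X'^2/Z'^2$ and $\kappa=h'(B_2)\neq0,1,\infty$. The odd part of the divisor of $\delta:=(h'-\kappa)x_a/x_4$ is $\Delta_2+\Delta_3$. Hence $\CC(S/g_1)=\CC(W)(\sqrt\delta)$. The functions
\[
\xi=\sqrt{q_{13}}\,X'/Z',\qquad \upsilon=\sqrt{q_{24}}\,Y'/Z',\qquad \zeta=\sqrt\delta\,\sqrt{x_4/x_a}
\]
map $\wt S$ to the elliptic curve $A_2\colon\ \xi^2+\upsilon^2=1,\ \zeta^2=\xi^2-\kappa$. We have $\CC(A_1\times A_2)=\CC(S/g_1)\cdot\CC(A_1)$, so $\alpha$ has degree $2$. It is a morphism, since $A$ is an abelian surface.

The element $s_k$ negates $\xi$ if $k$ is odd, negates $\upsilon$ if $k$ is even, and also negates $\zeta$ if $k\in\{a,4\}$. An odd number of sign changes gives a reflection of $A_2$, and an even number gives a translation. So the action has type $a$.

The components of $\wt B$ correspond to those of the preimage of $R_1$ in $\wt S$. The subfield $\CC(B_1)\subset\CC(A_1)$ is the fixed field of $\rho$. The double cover $A_1\to B_1$ is \'etale, whereas $R_1\to B_1$ is ramified. Thus $\CC(R_1)\cap\CC(A_1)=\CC(B_1)$, and $\wt B$ is split.
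\end{proof}

Assume $(*)$ from now on. Since $\chi(\O_{\wt S})=8$ and $\wt S$ dominates $A$, the surface $S$ is of general type. In particular $\wt S$ is not birational to the product of a curve and an elliptic curve, nor to an abelian surface. As $\deg\alpha=2$, it follows that $\wt S\to A_i$ has connected fibres, and that $\alpha$ is surjective on $\pi_1$.

\begin{lem}\label{lem:branch}
The surface $S$ is minimal. The map $S\to\bar A$ contracts exactly one curve $R$, to a smooth point $q$, and $K_SR=1$. The involution $g$ of this map has a divisorial fixed part $R_g$ with $R_g^2=-1$ and $K_SR_g=5$.

The branch locus in $\bar A$ consists of the eight nodes and a curve $B$ with $B^2=16$ that misses them. The curve $B$ is smooth away from $q$. It has multiplicity $3$ at $q$ and at one infinitely near point, and these two blowups resolve it.
\end{lem}
\begin{proof}
Since $b_2(S)=3$, at most one curve is contracted. The map factors through the minimal model of $S$. A finite smooth double cover of an abelian surface has $K^2=4\chi$, so the minimal model still contains a contracted curve. Hence $S$ is minimal and exactly one curve $R$ is contracted.

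The involution $g$ is then biregular, and it acts trivially on $H^2(S,\mathbb Q)$. By \cite[Lemma 4.2]{DMP}, its trace there is $2-R_g^2$, and it has $k=K_SR_g+4$ isolated fixed points. So $R_g^2=-1$ and $k$ is odd.

The minimal resolution $W'$ of $S/g$ has Picard number $k+3$. It is obtained from the minimal resolution of $\bar A$ by $k-7$ blowups. If $k=7$, then $K_S\sim R_g$, which is false. So $k\ge9$.

The curves of $W'$ contracted in $\bar A$ are $k$ disjoint nodal curves and the curve $\bar R$ coming from $R$. Thus $\bar R$ is the only $(-1)$-curve among them, and no blowup is centred on the curves over the nodes of $\bar A$. Three blowups would create a $(-3)$-curve or two nodal curves that meet. So $k=9$, and the exceptional divisor is $N+\bar R$, where $N$ is nodal and $N\bar R=1$.

On $S/g$ we get $K\sim2\bar R$ and $\bar R^2=-1/2$. The pullback of $\bar R$ to $S$ has square $-1$, so it is $R$. Thus $K_S\sim R_g+2R$, and $K_S^2=7$ gives $R_gR=3$ and $K_SR=1$. The image of $R_g$ in $W'$ is smooth, has square $-2$, misses the nodal curves, and has intersection number $3$ with $\bar R$. The assertions on $B$ follow.
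\end{proof}

Let $\Pi^+$ be the kernel of $\pi_1(\wt S)\to\pi_1(A)$. Let $\mathcal C$ be the set of irreducible components of the preimage $\wh B$ of $\wt B$ in the universal cover $\CC^2$ of $A$. The group $\pi_1(S)$ acts on $\mathcal C$. The next lemma is a version of Beauville's description of the $2$-torsion of a double cover \cite[Lemme 2]{Be}.

\begin{lem}\label{lem:H1}
As a $\pi_1(S)$-module, $H_1(\Pi^+,\FF_2)$ is the kernel of the augmentation map $\FF_2[\mathcal C]\to\FF_2$.
\end{lem}
\begin{proof}
The group $\Pi^+$ is the fundamental group of $\wt S\times_A\CC^2$. Blow up $\CC^2$ twice over each preimage of $q$, as in Lemma \ref{lem:branch}. A blowup of $\wt S\times_A\CC^2$ is a smooth double cover of the resulting simply connected surface. It is branched on the strict transform of $\wh B$ and on the copies of $N$. Let $\Pi$ be the fundamental group of the complement of this branch divisor, modulo the squares of all meridians. Then $\Pi^+$ has index two in $\Pi$.

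The group $\Pi$ is generated by meridians, which are involutions outside $\Pi^+$. Modulo the squares in $\Pi^+$, the product of two meridians has order at most $2$, so they commute. Hence $H_1(\Pi^+,\FF_2)$ is the kernel of $H_1(\Pi,\FF_2)\to\FF_2$.

Finally, $H_1(\Pi,\FF_2)$ is the quotient of $H_1(\CC^2\setminus\wh B,\FF_2)=\FF_2[\mathcal C]$ by the meridians of the copies of $\bar R$. These classes vanish, because $\bar R$ has even multiplicity in the total transform of each component of $\wh B$.
\end{proof}

\begin{lem}\label{lem:split}
Suppose that $\wt B$ is split. Then each component $C$ is smooth and ample. It has an equation $u=v$, where $u\colon A_1\to\PP^1$ and $v\colon A_2\to\PP^1$ have degree $2$. Moreover $\mathcal C\cong H/\langle\rho\rangle$.
\end{lem}
\begin{proof}
The curve $R_g$ is irreducible of genus $3$. The normalization of $C$ is an \'etale double cover of $R_g$, so it has genus $5$. Let $m,n$ be the degrees of $C$ over $A_1,A_2$.

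The $H$-invariant class of $\wt B$ is a combination of the two fibre classes. So $32mn=\wt B^2=8\cdot16$, and $mn=4$. By the Hodge index theorem,
\[
8\le2p_a(C)-2=C^2\le2mn=8 .
\]
Thus $C$ is smooth and is numerically a combination of fibres. Its genus exceeds one, so $m=n=2$. Hence $\O_A(C)$ is an exterior product of two line bundles of degree $2$, which gives the equation. By the Lefschetz theorem the preimage of $C$ in $\CC^2$ is connected. It is smooth, so it is irreducible.
\end{proof}

If $\wt B$ is split, its singular points form one free $H$-orbit. Each lies on exactly three components, which have a common tangent there. Every triple of components occurs. Let $r_1,r_2$ be the covering involutions of $u,v$.

\begin{lem}\label{lem:commute}
Suppose that $\wt B$ is split. If $a\neq3$, then $r_2$ commutes with $H$. If $a=3$, then $r_1$ or $r_2$ commutes with $H$.
\end{lem}
\begin{proof}
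Two reflections commute if and only if they differ by a translation of order at most $2$. So $r_i$ commutes with $H$ as soon as it commutes with one reflection in $H$. Since $\rho$ preserves $C$, it commutes with $r_1$ and $r_2$. This settles the case $a\ne3$.

Let $a=3$. Choose the coordinate on $\PP^1$ so that $u\circ\rho=-u$ and $v\circ\rho=-v$. Put $\sigma=s_3$ and $\tau=s_1s_3$. On $A_1$ the element $\tau$ is a translation different from $1$ and $\rho$. The same holds for $\sigma$ on $A_2$. Hence $u\circ\tau=\lambda/u$ and $v\circ\sigma=\mu/v$ for nonzero constants $\lambda,\mu$. With $u'=u\circ\sigma$ and $v'=v\circ\tau$, the four components are
\[
u=v,\qquad \lambda/u=v',\qquad u'=\mu/v,\qquad \lambda/u'=\mu/v' .
\]
Take a point on the first three components and not on the fourth. At this point $u\neq0,\infty$, and
\[
u=v,\qquad vv'=\lambda,\qquad uu'=\mu,\qquad \lambda^2\ne\mu^2 .
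\]

Let $P,P',Q,Q'$ be the logarithmic derivatives of $u,u',v,v'$ at the point, with respect to flat coordinates. The three conormal vectors $(P,-Q)$, $(P,Q')$, $(P',Q)$ are nonzero and proportional. If $P=0$, then $P'=0$. The reflections $r_1$ and $\sigma r_1\sigma$ then share a fixed point, so they are equal and we are done. The case $Q=0$ is symmetric.

Otherwise $P'=-P$ and $Q'=-Q$. The four branch values of $u$ form a free orbit of the group generated by $u\mapsto-u$ and $u\mapsto\lambda/u$. So
\[
P^2=\beta(u^2+\lambda^2/u^2)+\beta'
\]
for constants $\beta\neq0$ and $\beta'$, and the same equation relates $P'$ and $u'$. Hence $u'^2=u^2$ or $u^2u'^2=\lambda^2$. The latter is excluded by $\lambda^2\ne\mu^2$, so $u^4=\mu^2$. In the same way $v^4=\lambda^2$. Since $u=v$, this contradicts $\lambda^2\neq\mu^2$.
\end{proof}

\begin{prop}\label{prop:recognize}
If $S$ satisfies $(*)$ and $\wt B$ is split, then $S\in\M_a$.
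\end{prop}
\begin{proof}
For $a=3$, exchanging $A_1$ and $A_2$ gives again an action of type $3$ with the same $\rho$, after a new choice of the generators $s_k$. So by Lemma \ref{lem:commute} we may assume that $\iota:=(1,r_2)$ commutes with $H$. It then preserves every component of $\wt B$.

The involution $\iota$ fixes each singular point $y$ of $\wt B$. Indeed $\iota y=sy$ for some $s\in H$. This $s$ preserves the triple of components through $y$, so $s\in\langle\rho\rangle$. Looking at $A_1$ gives $s=1$.

It follows that no $s_k\iota$ fixes a point of $\wt B$. Such a point would lie on two components, so it would be fixed by $\iota$ and hence by $s_k$. But $B$ misses the nodes of $\bar A$. In particular $s_k\iota$ does not fix a fibre of $A\to A_1$ pointwise. So each $s_k$ acts nontrivially on $A_2/r_2=\PP^1$.

Consider
\[
\Sigma_2:=\bar A/\iota=(A_1\times\PP^1)/H\longrightarrow A_1/H=\PP^1 .
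\]
This surface has two nodes over the image $e_k$ of the fixed points of $s_k$, and no other singularities. Its minimal resolution $W_2$ is ruled, with four singular fibres \eqref{eq:fibres}. The map $\bar A\to\Sigma_2$ is \'etale at the nodes of $\bar A$, and sends them to the nodes over $e_c$ and $e_d$.

The image $B'$ of $B$ misses the nodes of $\Sigma_2$. Its preimage in $A_1\times\PP^1$ consists of four graphs of maps of degree $2$. Hence $B'\equiv-2K_{W_2}+F$. So $B'+N_c+N_d+N_4$ is the odd part of the divisor of some rational function $\phi$ on $W_2$.

The two double covers of $\bar A$ defined by $\sqrt\phi$ and $\sqrt{\phi x_a/x_4}$ are both branched exactly on $B$ and the eight nodes. They are distinct, since $\bar A\to A_1/H$ has irreducible general fibre. Any two covers with this branching differ by an \'etale double cover of the Enriques surface that resolves $\bar A$. So there are only two, and one of them is birational to $S$. Renaming $\phi$ if necessary, and writing $\CC(\bar A)=\CC(\Sigma_2)(\sqrt\psi)$, we get
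\[
\CC(S)=\CC(\Sigma_2)(\sqrt\psi,\sqrt\phi).
\]
Thus a group $G\cong\ZZ_2^2$ containing $g$ acts on the minimal surface $S$.

There is no curve of $\Sigma_2$ along which both square roots ramify. So the involution that negates both can fix no curve other than $R$ pointwise. By Theorem \ref{thm:chen} its divisorial fixed part is nonzero, so it equals $R$. Since $K_SR=1$ and $K_SR_g=5$, the surface $S$ is in case (c), with $R_3=R$ and $g_1=g$. By Proposition \ref{prop:classification}, $S=S_{a'}(e')$ for some $a'$ and $e'$.

The ruling $W(e')\to A_1/H$ contracts $B_3$ and the nodal curves. The orthogonal complement of these curves has two isotropic lines, spanned by $F$ and by $B_2+B_3$. As $K_W(B_2+B_3)=0$, this ruling is $f$. So $\wt S$ is the cover of Lemma \ref{lem:cover}. The surface $A$ with its $H$-action and the stabilizer $\langle\rho\rangle$ also agree with those of that lemma. Therefore $a'=a$.
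\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
The members of $\M_a$ are diffeomorphic, since $U$ is connected. Conversely, fix a homotopy equivalence between a compact complex surface $S'$ and $S=S_a(e)$. Then $b_1(S')=0$, $b_2(S')=3$, and the signature is $\pm1$. So $S'$ is K\"ahler with $p_g=q=0$. Hence it is projective, with $K^2=7$. Let $\wt S'$ be the $H$-cover corresponding to $\wt S$.

Let $\chi_i$ be the character of $H$ on the holomorphic form $\omega_i$ of $A_i$. If $\omega$ is a holomorphic $1$-form on $\wt S$ with character $\chi_i$, then $\omega\wedge\omega_i$ is $H$-invariant, hence zero. Since $\wt S\to A_i$ has connected fibres, $\omega$ comes from $A_i$. So the $\chi_i$-part of $H^1(\wt S,\ZZ)$ is $H^1(A_i,\ZZ)$.

The $\chi_i$-part of $H^1(\wt S',\ZZ)$ is therefore a Hodge substructure of rank $2$. It defines an $H$-equivariant map $\wt S'\to A_i'$ to an elliptic curve. The resulting map $\alpha'\colon\wt S'\to A_1'\times A_2'$ has degree $2$, because the degree is computed by cup products.

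An element $s\in H$ acts on $A_i$ by a reflection if and only if $\chi_i(s)=-1$. It acts trivially if and only if $\chi_i(s)=1$ and $s$ has a lift of finite order to $\pi_1(S)/\ker(\pi_1(\wt S)\to\pi_1(A_i))$. The same criteria apply to $A_i'$. So the action on $A_1'\times A_2'$ has type $a$, and $S'$ satisfies $(*)$.

The isomorphism of fundamental groups identifies the two groups $\Pi^+$. By Lemmas \ref{lem:cover}, \ref{lem:H1} and \ref{lem:split}, the augmentation kernel $I$ of $\FF_2[\mathcal C']$ is isomorphic to that of $\FF_2[H/\langle\rho\rangle]$. Its dimension is $3$, so $\mathcal C'$ has four elements. The group $\mathfrak S_4$ acts faithfully on $I$. Hence $\pi_1(S')$ acts on $\mathcal C'$ through a faithful action of $H/\langle\rho\rangle\cong\ZZ_2^2$.

The invariants in $I$ have dimension $1$ for the transitive action of this group, and dimension $2$ for a faithful intransitive action. So the action is transitive, and the branch curve of $\alpha'$ is split. Proposition \ref{prop:recognize} gives $S'\in\M_a$.
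\end{proof}

\section{Appendix}
We locate the earlier examples in the classification.

\subsection*{The Chen--Shin surfaces}
By \cite[Lemma 3.1, Propositions 3.2 and 3.4]{CS}, the rational surface of that paper is admissible and normally numbered. Its branch data \cite[(4.1)]{CS} are \eqref{eq:Delta} with $a=3$.

Conversely, start from any $W(e)$. The point $p$ lies on no line of $T$. Indeed, such a line would be a section of $f$, and its strict transform would have intersection number $-1$ with the irreducible curve $\Lambda_1$.

Choose a line of $T$ that is a section. Contract it, together with the four fibre components disjoint from it. We obtain $\PP^2$ with five marked points, and together with $p$ they are in general position. This gives condition (I) and the first half of condition (III) of \cite[Section 2]{CS}. The second half holds because $|-K_W|=\emptyset$. The curves $\Gamma_1,\Gamma_2$ give (II), and the curves $\Lambda_1,\Lambda_2$ give (IV). So the Chen--Shin surfaces are exactly the members of $\M_3$.

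\subsection*{Rito's surface}
The plane model in \cite[Section 5 and Appendix]{Ri} uses the points
\[
p_0=(0,0),\quad p_1=(-2,1),\quad p_2=(2,1),\quad p_3=(-1,2),\quad p_4=(1,2),\quad p_5=(3,2i)
\]
in affine coordinates $(x,y)$. Put $s=x/y$. Parametrize the conics through $p_1,\dots,p_4$ by $x^2=7-3y+\mu(y-1)(y-2)$. The blowup of $p_0,\dots,p_4$ is then
\[
Z^2=(4-s^2)(\mu-4)^2+(s^2-\tfrac14)(\mu+11)^2 ,
\]
and $p_5$ has $s=-3i/2$ and $\mu=-1$. In the coordinate $1/(s+3i/2)$ on the base, both sides of the equation $X_0^2/Y_0^2=(e_4-e_3)/(e_1-e_2)$ equal $-5/8$. So Rito's sextic has the partition $12|34$, and his septic has the partition $13|24$.

In his branch data the septic plays the role of $B_1$. It is grouped with the nodal curves $N_2+N_3$, which belong to the third partition $14|23$. After normal renumbering, this is the case $a=1$. So Rito's surface lies in $\M_1$, and it is not a Chen--Shin surface.

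\end{document}
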